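\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsfonts,microtype,geometry}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
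\newcommand{\D}{\mathcal D}
\newcommand{\RG}{{\bf R}\Gamma}
\newcommand{\LL}{{\bf L}\Lambda}
\newcommand{\RHom}{{\bf R}\!\Hom}
\newcommand{\Cof}{\mathcal M(R,\fa)_{cof}}
\newenvironment{prf}[1][Proof]{\begin{proof}[\bf #1]}{\end{proof}}

\begin{document}

\title{Exact Criteria for Hartshorne's Questions on Cofiniteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Abelian category; cofinite module; cohomological dimension; derived category; local cohomology module.}

\begin{abstract}
Let $\fa$ be an ideal of a commutative noetherian ring $R$, and $S$ the $\fa$-adic completion of $R$. Call a prime ideal $\fp$ of $S$ tame if $\cd(\fa,S/\fp)\leq 1$ or $\dim S/(\fa S+\fp)\leq 1$. We show that the $\fa$-cofinite modules form an abelian category whenever every prime with $\cd(\fa,S/\fp)=\Ht((\fa S+\fp)/\fp)$ is tame. In particular, they do so for every ideal when $\dim R\leq 3$. The converse holds if $R$ is excellent or a homomorphic image of a Cohen--Macaulay ring, but not for all noetherian rings. For arbitrary $R$, we identify the largest abelian subcategory of cofinite modules. We also show that cofiniteness of unbounded complexes is detected by their cohomology modules if and only if every prime of $S$ is tame.
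\end{abstract}

\maketitle

\section{Introduction}

All rings in this paper are commutative and noetherian. We fix a ring $R$ and a proper ideal $\fa$. We write $S$ for the $\fa$-adic completion of $R$ and $\mathcal M(R)$ for the category of $R$-modules.

Cofiniteness goes back to Hartshorne \cite{Ha}. An $R$-module $M$ is \emph{$\fa$-cofinite} when $\Supp M\subseteq\V(\fa)$ and all the modules $\Ext^i_R(R/\fa,M)$ are finitely generated. The companion notion for complexes is recalled in Section 2. We number Hartshorne's questions as Divaani-Aazar, Faridian and Tousi do in \cite{DFT}.

\begin{question}\label{Q1}
Are all local cohomology modules $H^i_\fa(M)$ of all finitely generated $R$-modules $M$ $\fa$-cofinite?
\end{question}

\begin{question}\label{Q2}
Do the $\fa$-cofinite modules form an abelian subcategory $\Cof$ of $\mathcal M(R)$?
\end{question}

\begin{question}\label{Q3}
Are the $\fa$-cofinite complexes exactly those whose cohomology modules are all $\fa$-cofinite?
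\end{question}

Hartshorne's hypersurface $xu+yv=0$ shows that all three answers can be negative over a regular ring of dimension four. The problem is therefore to find the pairs $(R,\fa)$ for which they are affirmative. Building on \cite{Me2,BN,Me1,BNS} among others, the following was obtained in \cite[Theorem 2.2 and Corollaries 3.6 and 4.4]{DFT}.

\begin{theorem}\label{old}
Assume that $\cd(\fa,R)\leq1$, or $\dim R/\fa\leq1$, or $\dim R\leq2$. Then Questions \ref{Q1} and \ref{Q2} have affirmative answers. If $R$ is $\fa$-adically complete, then so does Question \ref{Q3} for bounded complexes.
\end{theorem}

Question \ref{Q1} has since been treated thoroughly by Bahmanpour. He showed in \cite{Ba1} that Questions \ref{Q1} and \ref{Q2} have affirmative answers if every minimal prime $\fp$ of $R$ satisfies $\cd(\fa,R/\fp)\leq1$ or $\dim R/(\fa+\fp)\leq1$. Over complete local rings this condition is also necessary for Question \ref{Q1} \cite{Ba2}. In \cite{Ba3} he proved that the answer to Question \ref{Q1} is affirmative exactly when $H^i_\fa(R)$ is cofinite of dimension at most one for all $i\geq2$. He also proved there that, over semilocal rings, this forces $\Cof$ to be abelian. Partial converses appear in \cite{TW,Ba5}. Our understanding of \cite{Ba4}, whose full text we have not seen, is that it removes the semilocal hypothesis and shows by an example that the full converse fails. We claim no novelty for those two facts.

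For Question \ref{Q2} we know of no earlier necessary and sufficient condition. In dimension three, \cite[Proposition 3.11]{Sa} reduces it to the finiteness of $\Hom_R(R/\fa,\coker\varphi)$ for maps $\varphi$ of cofinite modules. For Question \ref{Q3}, Yang and Shen \cite{YS} removed the completeness assumption from Theorem \ref{old} and treated unbounded complexes in some special cases.

In this paper we give an exact criterion for each question. For a prime ideal $\fp$ of $S$, put
$$c(\fp)=\cd(\fa,S/\fp),\qquad h(\fp)=\Ht\big((\fa S+\fp)/\fp\big),\qquad d(\fp)=\dim S/(\fa S+\fp).$$
One always has $h(\fp)\leq c(\fp)$. We call $\fp$ \emph{balanced} if $h(\fp)=c(\fp)$. We call it \emph{tame} if $c(\fp)\leq1$ or $d(\fp)\leq1$, and \emph{wild} otherwise. Our main results, Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}, give the following.

\begin{theorem}\label{main}
The following assertions hold:
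\begin{enumerate}
\item[(i)] Questions \ref{Q1} and \ref{Q3} have the same answer, unbounded complexes included. It is affirmative if and only if every prime of $S$ is tame.
\item[(ii)] $\Cof$ is abelian if and only if every prime of $S$ containing the annihilator of an $\fa$-cofinite module is tame. This is the case whenever every balanced prime of $S$ is tame.
\item[(iii)] If $R$ is excellent or a homomorphic image of a Cohen--Macaulay ring, then $\Cof$ is abelian if and only if every balanced prime of $S$ is tame.
\end{enumerate}
\end{theorem}

It follows that $\Cof$ is abelian for every ideal of every ring of dimension at most three; see Corollary \ref{dim3}. By Hartshorne's example this bound is optimal. It also follows that, among the prime ideals of a power series ring over an algebraically closed field, the principal ones and those of dimension at most one are the only ones for which any of the three questions has an affirmative answer; see Corollary \ref{primes}.

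One would like (iii) to hold with no hypothesis on $R$. Example \ref{nagata} shows that it does not. Thus (ii) is the criterion that we offer for completely general rings.

The proofs rest on the description of cofinite complexes in \cite{Ha,PSY,DFT}. The new ingredients are that the minimal primes over the annihilator of a cofinite module are balanced (Lemma \ref{key}), and a construction of cofinite modules from balanced primes (Lemma \ref{construct}). The notion of a balanced prime was suggested by the weak Cousin condition for $t$-structures in \cite{AJS} and by the formula for cohomological dimension in \cite[Theorem 3]{Ba1}.

\section{Questions 1.1 and 1.3}

We work in the derived category $\D(R)$ and index complexes cohomologically. We write $\D^f(R)$ for the subcategory of complexes with finitely generated cohomology modules, and $\D^f_\square(R)$ for the bounded complexes among them. The extension of $\fa$ to an $R$-algebra is again denoted by $\fa$. We write $K(x)$ for the Koszul complex on an element $x$, and $K$ for the Koszul complex on generators $a_1,\dots,a_n$ of $\fa$. For $x\in\fa$ one has $K\otimes K(x)\cong K\oplus K[1]$, so the choice of generators will not matter.

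We use two facts without comment. First, $\cd(\fa,L)=\max\{\cd(\fa,R/\fp):\fp\in\Supp L\}$ for a finitely generated module $L\neq0$; see \cite[Theorem 2.2]{DNT}. In particular, a prime containing a tame prime is tame. Second, every minimal prime of $\fa$ has height at most $\cd(\fa,R)$, by Grothendieck's nonvanishing theorem.

\begin{definition}\label{def}
A complex $X\in\D(R)$ is \emph{$\fa$-cofinite} if $\Supp X\subseteq\V(\fa)$ and $K\otimes_RX\in\D^f(R)$.
\end{definition}

When $H^i(X)=0$ for $i\ll0$, the second condition is equivalent to the condition $\RHom_R(R/\fa,X)\in\D^f(R)$ used in \cite{DFT}. Indeed, $\RHom_R(R/\fa,K\otimes X)$ is a finite sum of shifts of $\RHom_R(R/\fa,X)$, which gives one direction. For the other, the cohomology modules $L$ of $K$ are finitely generated over $R/\fa$, and $\RHom_R(L,X)\simeq\RHom_{R/\fa}(L,\RHom_R(R/\fa,X))$. So for modules we recover the usual notion, as in \cite[Theorem 2.1]{Me2}.

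Cofinite complexes form a triangulated subcategory. A complex with cofinite cohomology modules is cofinite, because each $H^i(K\otimes X)$ depends only on a bounded truncation of $X$. Cofiniteness is preserved by flat base change, and it is unaffected by restriction of scalars along a surjection of rings. If $\Supp X\subseteq\V(\fa)$, then $X\simeq X\otimes_RS$, and cofiniteness over $R$ and over $S$ agree. We therefore regard cofinite complexes as $S$-complexes.

For bounded complexes the next lemma is in \cite{PSY} and \cite[Lemma 4.1]{DFT}.

\begin{lemma}\label{struct}
A complex $X$ is $\fa$-cofinite if and only if $X\simeq\RG_\fa(Z)$ for some $Z\in\D^f(S)$. In that case $Z\simeq\LL^\fa(X)$, and $Z$ is bounded if $X$ is.
\end{lemma}

\begin{prf}
We work over $S$. The functors $\RG_\fa$ and $\LL^\fa$ have finite amplitude, and they are inverse equivalences between derived complete complexes and complexes supported in $\V(\fa)$; see \cite{AJL} and \cite[Tag 091N]{St}. Moreover, $K\otimes\RG_\fa(Z)\simeq K\otimes Z$. We also recall the following from \cite[Tag 091N]{St}. A complex is derived complete if and only if its cohomology modules are. Derived complete modules are closed under kernels and cokernels and include the finitely generated $S$-modules. A derived complete module $C$ with $C=\fa C$ is zero.

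It remains to show that a derived complete complex $Z$ with $K\otimes Z\in\D^f(S)$ lies in $\D^f(S)$. The complexes $Z_j=K(a_1)\otimes\dots\otimes K(a_j)\otimes Z$ are derived complete. Suppose that $Z_j\in\D^f(S)$, and put $H=H^i(Z_{j-1})$. Then $H/a_jH$ embeds in $H^i(Z_j)$, so there is a map $S^r\to H$ whose cokernel $C$ satisfies $C=a_jC$. Hence $C=0$ and $Z_{j-1}\in\D^f(S)$. Descending induction on $j$ finishes the proof.
\end{prf}

Suppose for a moment that $R=S$ has a dualizing complex $D$. Then $\RHom_R(-,D)$ is a duality on $\D^f(R)$, and $\RG_\fa\RHom_R(Y,D)\simeq\RHom_R(Y,\RG_\fa D)$ for $Y\in\D^f(R)$ by the way-out lemma. Thus Definition \ref{def} agrees with Hartshorne's original definition, for unbounded complexes as well.

For a bounded cofinite complex $X$, set
$$\Sigma(X)=\Supp_S\LL^\fa(X)=\V\Big(\Ann_S\bigoplus_iH^i(X)\Big)\subseteq\Spec S.$$
The two descriptions agree because the equivalences above are $S$-linear, and an element that kills the cohomology of a bounded complex acts nilpotently on that complex in $\D(S)$. (Annihilators of cofinite modules over complete local rings are also studied in \cite{RG}.) By the first description, $\Sigma(K(f)\otimes X)=\Sigma(X)\cap\V(f)$. It also shows that if $T$ is the completion of $S$ at a maximal ideal, then $\Sigma(X\otimes_ST)$ is the preimage of $\Sigma(X)$ in $\Spec T$.

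The following formula is due to Dibaei and Yassemi \cite{DY}. We include a proof.

\begin{lemma}\label{cd}
Let $\fb$ be an ideal in the Jacobson radical of a ring $A$, and let $0\not\simeq Z\in\D^f_\square(A)$. Then
$$\sup\{i:H^i_\fb(Z)\neq0\}=\max\{\cd(\fb,A/\fp)+j: j\in\mathbb Z,\ \fp\in\Supp H^j(Z)\}.$$
\end{lemma}

\begin{prf}
The spectral sequence $H^i_\fb(H^j(Z))\Rightarrow H^{i+j}_\fb(Z)$ gives the inequality $\leq$. Conversely, let $\fp\in\Supp H^j(Z)$ and $c=\cd(\fb,A/\fp)$. Enlarging $\fp$ and then $j$, we may assume that all larger primes have smaller cohomological dimension and that $j$ is the top degree of $Z_\fp$. For $f\notin\fp$, the cokernel of $f$ on $H^c_\fb(A/\fp)$ is $H^c_\fb(A/(\fp+fA))=0$. Hence $H^c_\fb(A/\fp)$ is faithful over $A/\fp$.

Put $Z'=Z\otimes^{\bf L}_AA/\fp$. Then $Z'_\fp$ is a complex of vector spaces with $H^j(Z'_\fp)\neq0$. Clearing denominators gives morphisms $(A/\fp)[-j]\to Z'\to(A/\fp)[-j]$ whose composite is multiplication by a nonzero element of $A/\fp$. Therefore $H^{c+j}_\fb(Z')\neq0$. Since $\RG_\fb(Z')\simeq\RG_\fb(Z)\otimes^{\bf L}_AA/\fp$, we get $H^i_\fb(Z)\neq0$ for some $i\geq c+j$.
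\end{prf}

\begin{lemma}\label{key}
Let $M$ be an $\fa$-cofinite module and $\fp$ a minimal element of $\Sigma(M)$. Then $\fp$ is balanced, and $H^i_\fa(S/\fp)$ is not faithful over $S/\fp$ for any $i<c(\fp)$.
\end{lemma}

\begin{prf}
Call an $S$-module \emph{negligible} if it is killed by an element outside $\fp$. Such modules form a Serre subcategory. Localize $H^{h(\fp)}_\fa(S/\fp)$ at a minimal prime of $\fa S+\fp$ of height $h(\fp)$ over $\fp$. The result is the top local cohomology module of a local domain, which is nonzero and divisible. So there is a least integer $\lambda$ such that $H^\lambda_\fa(S/\fp)$ is not negligible, and $\lambda\leq h(\fp)$.

Let $L$ be a finitely generated $S$-module whose support contains no prime strictly smaller than $\fp$. Each factor in a prime filtration of $L$ is either $S/\fp$ or negligible. Hence $H^i_\fa(L)$ is negligible for $i<\lambda$, and for all $i$ if $L_\fp=0$. If $L_\fp\neq0$, there is an exact sequence $0\to S/\fp\to L\to L'\to0$. As $H^{\lambda-1}_\fa(L')$ is negligible, $H^\lambda_\fa(L)$ is not.

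Apply this to the cohomology modules of $Z=\LL^\fa(M)$, and let $j$ be the least integer with $H^j(Z)_\fp\neq0$. In the spectral sequence $E_2^{i,k}=H^i_\fa(H^k(Z))\Rightarrow H^{i+k}_\fa(Z)$, the terms with $i<\lambda$ or $k<j$ are negligible, while $E_2^{\lambda,j}$ is not. It follows that $E_\infty^{\lambda,j}\neq0$. Since $\RG_\fa(Z)\simeq M$, this forces $\lambda+j=0$. On the other hand, Lemma \ref{cd} gives $c(\fp)+j\leq0$. Thus $c(\fp)\leq\lambda\leq h(\fp)\leq c(\fp)$.
\end{prf}

\begin{lemma}\label{dim1}
The following assertions hold:
\begin{enumerate}
\item[(i)] If $X$ is a bounded $\fa$-cofinite complex with $\dim\Supp X\leq1$, then every $H^i(X)$ is $\fa$-cofinite.
\item[(ii)] If $\varphi:L\to M$ is a map of $\fa$-cofinite modules and $\dim\Supp L\leq1$, then $\ker\varphi$ and $\coker\varphi$ are $\fa$-cofinite.
\end{enumerate}
\end{lemma}

\begin{prf}
By \cite[Proposition 2.6]{BNS}, an $\fa$-torsion module $N$ with $\dim\Supp N\leq1$ is cofinite as soon as $\Hom_R(R/\fa,N)$ and $\Ext^1_R(R/\fa,N)$ are finitely generated.

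(i): If $N=H^j(X)$ is the lowest nonzero cohomology module, then these two modules embed in $\Ext^j_R(R/\fa,X)$ and $\Ext^{j+1}_R(R/\fa,X)$. So $N$ is cofinite. Now truncate and use induction.

(ii): The module $\Hom_R(R/\fa,\im\varphi)$ is finitely generated, so the criterion applies to $N=\ker\varphi$. Then $\im\varphi$ and $\coker\varphi$ are cofinite as well.
\end{prf}

In the next proof, the idea of splitting the minimal primes into two groups comes from \cite{Ba1}.

\begin{lemma}\label{tame}
If every prime of $S$ is tame, then every $\fa$-cofinite complex has $\fa$-cofinite cohomology modules.
\end{lemma}

\begin{prf}
By Lemma \ref{struct}, we must show that $H^i_\fa(Z)$ is cofinite for $Z\in\D^f(S)$. This module depends only on the truncation of $Z$ to degrees $i-n,\dots,i$. So we may take $Z$ to be a bounded complex of finitely generated modules.

Let $\fc_1$ be the intersection of the minimal primes $\fp$ of $S$ with $c(\fp)\leq1$, and $\fc_2$ the intersection of the others. Choose $r$ with $(\fc_1\fc_2)^r=0$, and put $Z_1=\fc_2^rZ$ and $Z_2=Z/Z_1$. Since $\dim S/(\fa S+\fc_2)\leq1$, Lemma \ref{dim1} (i) shows that each $H^i_\fa(Z_2)$ is cofinite of dimension at most one.

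Each cohomology module $L$ of $Z_1$ is killed by $\fc_1^r$, so $\cd(\fa,L)\leq1$. As $\RG_\fa(L)$ is cofinite and $\Gamma_\fa(L)$ is finitely generated, $H^1_\fa(L)$ is cofinite. The exact sequences
$$0\to H^1_\fa(H^{i-1}(Z_1))\to H^i_\fa(Z_1)\to\Gamma_\fa(H^i(Z_1))\to0$$
then show that each $H^i_\fa(Z_1)$ is cofinite. By Lemma \ref{dim1} (ii), the connecting maps $H^i_\fa(Z_2)\to H^{i+1}_\fa(Z_1)$ have cofinite kernels and cokernels. Each $H^i_\fa(Z)$ is an extension of such a kernel by such a cokernel.
\end{prf}

The converse statements come from hypersurfaces of Hartshorne's type, which were also used for this purpose in \cite{Ba2}.

\begin{lemma}\label{wild}
Let $W$ be a closed subset of $\Spec S$. Suppose that for every $f\in\fa$ there is an $\fa$-cofinite module $M_f$ with $\Sigma(M_f)=W\cap\V(f)$. Then every prime in $W$ is tame.
\end{lemma}

\begin{prf}
Suppose not. Then some minimal element $\fp$ of $W=\Sigma(M_0)$ is wild, and it is balanced by Lemma \ref{key}. Choose a minimal prime $\fq$ of $\fa S+\fp$ and a maximal ideal $\fn$ with $\dim(S/\fq)_\fn\geq2$. Note that $\Ht(\fq/\fp)\geq2$.

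Let $T$ be the completion of $S_\fn$, and $W'$ the preimage of $W$ in $\Spec T$. Choose a minimal prime $Q$ of $\fq T$ with $\dim T/Q\geq2$. By flatness, $Q$ is minimal over $\fa T+\fp T$, and it contains a minimal prime $P$ of $\fp T$ with $\Ht(Q/P)\geq2$. Then $P$ is minimal in $W'$, and $c:=\cd(\fa,T/P)\geq2$. Lemma \ref{key}, applied to $M_f\otimes_ST$, shows that
\begin{equation}\label{bal}
\text{for every $f\in\fa$, the minimal elements of $W'\cap\V(f)$ are balanced primes of $T$.}
\end{equation}

Put $A=T/P$ and $e=\dim A$. Since $P$ is balanced, every minimal prime of $\fa A$ has height $c$. Fix one of them, $Q_0$. As $A$ is a complete local domain, $e-c=\dim A/\fa A\geq2$. By prime avoidance, choose $u,v\in\fa$ with $\dim A/(u,v)=e-2$. The ideal $\fn\cap R$ generates the maximal ideal of $A$, so we can next choose $x,y\in\fn\cap R$ with
$$\dim A/(x,y,u,v)=e-4,\qquad\dim A/(\fa A+(x,y))=e-c-2.$$

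For $k\geq1$, put $f_k=xu+y^kv\in\fa$. No height one prime of $A$ contains both $xu$ and $yv$, since it would contain two of the elements $x,y,u,v$. It follows that $f_k\neq0$ in $A$. It also follows that no height one prime contains both $f_k$ and $f_l$ for $k<l$, because $1-y^{l-k}$ is a unit. Choose height one primes $P_k$ of $A$ with $f_k\in P_k\subseteq Q_0$. They are pairwise distinct, so only finitely many of them contain a minimal element of $W'$ other than $P$. Fix $k$ such that $P_k$ contains none. Then $P_k$, viewed in $T$, is minimal in $W'\cap\V(f_k)$.

We claim that $\dim A/(P_k+(x,y))\geq e-2$. Otherwise this dimension is $e-3$. The normalization $A'$ of $A/P_k$ is a complete local domain of dimension $e-1$, finite over $A/P_k$, and $(x,y)A'$ has height two. So $x,y^k$ is a regular sequence on $A'$. The relation $xu+y^kv=0$ now gives $u,v\in(x,y)A'$. Hence $\dim A'/(x,y,u,v)=e-3$, contrary to the choice of $x$ and $y$.

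Thus there is a prime $P'\supseteq P_k+(x,y)$ with $\dim A/P'\geq e-2$. Since $\dim A/(\fa A+P')\leq e-c-2$, we obtain
$$\cd(\fa,A/P_k)\geq\cd(\fa,A/P')\geq\Ht\big((\fa A+P')/P'\big)\geq c.$$
But $\Ht((\fa A+P_k)/P_k)\leq\Ht(Q_0/P_k)=c-1$. This contradicts \eqref{bal}.
\end{prf}

We can now answer the first and third questions.

\begin{theorem}\label{thmA}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $H^i_\fa(M)$ is $\fa$-cofinite for all finitely generated $R$-modules $M$ and all $i$.
\item[(ii)] $H^i_\fa(R/fR)$ is $\fa$-cofinite for all $f\in\fa$ and all $i$.
\item[(iii)] Every minimal prime of $S$, and hence every prime of $S$, is tame.
\item[(iv)] A complex $X\in\D(R)$ is $\fa$-cofinite if and only if all the modules $H^i(X)$ are $\fa$-cofinite.
\end{enumerate}
\end{theorem}

\begin{prf}
(i) $\Rightarrow$ (ii): Clear.

(ii) $\Rightarrow$ (iii): We have $\RG_\fa(R/fR)\simeq\RG_\fa(S/fS)$. So the cofinite module $M_f=\bigoplus_iH^i_\fa(R/fR)$ has $\Sigma(M_f)=\V(f)$. Apply Lemma \ref{wild} with $W=\Spec S$.

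(iii) $\Rightarrow$ (iv): This follows from Lemma \ref{tame} and the remarks after Definition \ref{def}.

(iv) $\Rightarrow$ (i): The complex $\RG_\fa(M)$ is cofinite.
\end{prf}

\section{Question 1.2}

In this section we first treat arbitrary rings, and then turn to the numerical criterion. Call an $\fa$-cofinite module $M$ \emph{tame} if every prime in $\Sigma(M)=\V(\Ann_SM)$ is tame.

\begin{theorem}\label{thmB}
The following assertions hold:
\begin{enumerate}
\item[(i)] An $\fa$-cofinite module $M$ is tame if and only if $M/fM$ is $\fa$-cofinite for every $f\in\fa$.
\item[(ii)] The tame modules form the largest abelian subcategory of $\mathcal M(R)$ contained in $\Cof$. In particular, $\Cof$ is abelian if and only if every $\fa$-cofinite module is tame.
\item[(iii)] If every balanced prime of $S$ is tame, then $\Cof$ is abelian.
\end{enumerate}
\end{theorem}

\begin{prf}
Let $\varphi:M\to N$ be a map of tame modules. Its cone is a cofinite complex over $S'=S/(\Ann_SM\cap\Ann_SN)$. This ring is $\fa$-adically complete and all its primes are tame. By Lemma \ref{tame}, $\ker\varphi$ and $\coker\varphi$ are cofinite. They are tame, as is $M\oplus N$, because they are $S'$-modules. So the tame modules form an abelian subcategory, and the ``only if'' part of (i) follows.

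Conversely, suppose that $M$ and all the modules $M/fM$ with $f\in\fa$ are cofinite. Then $fM$ and $(0:_Mf)$ are cofinite too. The cofinite module $M_f=(0:_Mf)\oplus M/fM$ is the total cohomology of $K(f)\otimes M$, so $\Sigma(M_f)=\Sigma(M)\cap\V(f)$. By Lemma \ref{wild}, $M$ is tame. This proves (i), and (ii) follows from it. Finally, (iii) follows from (ii) and Lemma \ref{key}.
\end{prf}

\begin{corollary}\label{dim3}
The category $\Cof$ is abelian in each of the following cases:
\begin{enumerate}
\item[(i)] $\dim R\leq3$.
\item[(ii)] $\fa\subseteq\sqrt{xR}$ for some $x$ in the Jacobson radical of $R$; for instance, $R$ is a local unique factorization domain and $\Ht\fa\leq1$.
\end{enumerate}
\end{corollary}

\begin{prf}
(i): A balanced wild prime $\fp$ satisfies $\dim S/\fp\geq h(\fp)+d(\fp)\geq4$, whereas $\dim S\leq\dim R$.

(ii): For every prime $\fp$ of $S$, the ideal $\fp+xS$ is proper, and its minimal primes contain $\fa$. So $h(\fp)\leq1$, and every balanced prime is tame.
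\end{prf}

The converse of Theorem \ref{thmB} (iii) requires us to construct cofinite modules. We begin by showing that cofiniteness always holds on a dense open subset of $\V(\fa)$. The argument adapts the one used for ideals of dimension one in \cite{BN,BNS,Me1}.

\begin{lemma}\label{generic}
Let $X$ be a bounded $\fa$-cofinite complex. Then there is an element $s\in R$, outside all minimal primes of $\fa$, such that every $H^i(X)_s$ is an $\fa R_s$-cofinite $R_s$-module.
\end{lemma}

\begin{prf}
Let $\fq$ range over the minimal primes of $\fa$. By \emph{shrinking} we mean inverting an element outside all of them. As in the proof of Lemma \ref{dim1} (i), it suffices to prove the following: an $\fa$-torsion module $M$ with $\Hom_R(R/\fa,M)$ and $\Ext^1_R(R/\fa,M)$ finitely generated becomes cofinite after shrinking.

First, let $L$ be an $\fa$-torsion module such that $\Hom_R(R/\fa,L)$ is finitely generated and each $L_\fq$ has finite length. Choose a finitely generated $L_0\subseteq L$ with $(L/L_0)_\fq=0$ for all $\fq$. Then $\Hom_R(R/\fa,L/L_0)$ is finitely generated and vanishes at each $\fq$. After shrinking it is zero, and so $L=L_0$. Thus $L$ becomes finitely generated after shrinking.

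Now each $M_\fq$ is artinian. Let $G_\fq$ be its Matlis dual, a finitely generated module over the completion of $R_\fq$. We use induction on $\delta(M)=\max_\fq\dim G_\fq$. The case $\delta(M)\leq0$ was just treated. If $\delta(M)>0$, choose $x\in\fa$ outside the nonmaximal associated primes of all the $G_\fq$. Then $\delta(0:_Mx)<\delta(M)$, and each $(M/xM)_\fq$ has finite length.

The sequence $0\to(0:_Mx)\to M\to xM\to0$ shows that $(0:_Mx)$ satisfies the same hypotheses as $M$. So after shrinking it is cofinite. The same sequence then shows that $\Ext^1_R(R/\fa,xM)$ is finitely generated, and hence so is $\Hom_R(R/\fa,M/xM)$. After shrinking again, $M/xM$ is finitely generated. Thus $K(x)\otimes M$ is cofinite. Since $K\otimes K(x)\cong K\oplus K[1]$, so is $M$.
\end{prf}

Recall that a local domain is \emph{unmixed} if all associated primes of its completion have the same dimension.

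\begin{lemma}\label{construct}
Let $B$ be a catenary domain and $\fa$ an ideal of $B$ with $\cd(\fa,B)=\Ht\fa=c$ and $\dim B/\fa=2$. Let $\fq$ range over the minimal primes of $\fa$, and assume that the localizations of each $B/\fq$ at its maximal ideals are unmixed. Then the image $N$ of
$$H^c_\fa(B)\longrightarrow\bigoplus_\fq H^c_\fa(B)_\fq$$
is a faithful $\fa$-cofinite $B$-module.
\end{lemma}

\begin{prf}
Put $H=H^c_\fa(B)$. Every $\fq$ has height $c$. So $N_\fq=H_\fq$ is the top local cohomology module of the local domain $B_\fq$, and $N$ is faithful.

By Lemma \ref{generic}, there is an element $s$ outside all the $\fq$ such that $H_s$ is cofinite. In particular, $H_s$ has finitely many associated primes. Replacing $s$ by a multiple, we may assume that they are among the $\fq$. Then $N=H/\Gamma_s(H)$ and $N_s=H_s$. Put $\fb=\fa+sB$, so that $\dim B/\fb\leq1$. For any complex $Z$ there are exact sequences
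\begin{equation}\label{ses}
0\to H^1_s(H^{i-1}_\fa(Z))\to H^i_\fb(Z)\to\Gamma_s(H^i_\fa(Z))\to0.
\end{equation}

\emph{Step 1: $N/sN$ is $\fa$-cofinite.} By \eqref{ses}, $H^{c+1}_\fb(B)\cong H^1_s(H)\cong N_s/N$. By Lemma \ref{dim1}, this module is $\fb$-cofinite, and so is the kernel of $s$ on it. That kernel is isomorphic to $N/sN$. A $\fb$-cofinite module killed by $s$ is $\fa$-cofinite by Definition \ref{def}.

\emph{Step 2: if $\fn\supseteq\fb$ is a maximal ideal and $T$ is the completion of $B_\fn$, then $N\otimes_BT$ is $\fa T$-cofinite.} Put $\delta=\dim T/\fa T$. Then $\delta\in\{1,2\}$ and $\dim T/\fb T=\delta-1$. Since $B$ is catenary, $\dim(B/\fq)_\fn=\delta$ for every $\fq\subseteq\fn$. By \cite[Theorem 23.2]{Ma} and unmixedness, every associated prime $Q$ of $N\otimes T$ satisfies $Q\supseteq\fa T$ and $\dim T/Q=\delta$.

Let $P$ be a prime of $T$, and $e=\dim T/P$. Then $\cd(\fb,T/P)\geq e-\dim T/(\fb T+P)$. We deduce that
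\begin{equation}\label{ineq}
\cd(\fa,T/P)\leq\cd(\fb,T/P),\qquad\text{and}\qquad\Ht(Q/P)\leq\cd(\fb,T/P)-1
\end{equation}
for every $Q\supseteq P$ as above. The second inequality holds because $\Ht(Q/P)=e-\delta$. The first is clear when $\dim T/(\fb T+P)=0$. Otherwise this dimension is $1$, so $\dim T/(\fa T+P)>0$. The Lichtenbaum--Hartshorne theorem \cite[8.2.1]{BS} then gives $\cd(\fa,T/P)\leq e-1$, as required.

By Lemma \ref{dim1} (i), the modules $H^i_\fb(T)$ are $\fb T$-cofinite, and they vanish for $i>c+1$. Hence
$$\tau^{\leq c}\RG_\fb(T)\to\RG_\fb(T)\to H^{c+1}_\fb(T)[-c-1]\to$$
is a triangle of bounded $\fb T$-cofinite complexes. Applying $\LL^\fb$ and Lemma \ref{struct}, we get a triangle $Y\to T\to Z\to$ in $\D^f_\square(T)$ such that $H^i_\fb(Y)=0$ for $i>c$ and $H^i_\fb(Z)=0$ for $i\leq c$. Lemma \ref{cd}, used over $T$ and over $T_Q$, together with \eqref{ineq} yields
\begin{equation}\label{van}
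H^i_\fa(Y)=0\ \text{ for }i>c,\qquad H^c_\fa(Y)_Q=0\ \text{ for every associated prime $Q$ of $N\otimes T$.}
\end{equation}
In particular, $H^i_\fa(Z)=0$ for $i>c$.

Next, the lowest degree in which local cohomology is nonzero is also the lowest degree in which Koszul cohomology is nonzero. By Nakayama's lemma, adjoining $s$ to the generators of $\fa$ raises this degree by at most one. Therefore $H^i_\fa(Z)=0$ for $i<c$.

Thus the cofinite complex $\RG_\fa(Z)$ is concentrated in degree $c$, and $M=H^c_\fa(Z)$ is an $\fa T$-cofinite module. We have an exact sequence
$$H^c_\fa(Y)\to H\otimes T\to M\to0,$$
and $\Gamma_s(M)=0$ by \eqref{ses}. So the surjection factors through a surjection $N\otimes T\to M$. By \eqref{van}, its kernel vanishes at every associated prime of $N\otimes T$, and hence is zero. Therefore $N\otimes T\cong M$.

\emph{Step 3: $N$ is $\fa$-cofinite.} Let $E=H^i(K\otimes N)$, which is a $B/\fa$-module. By the choice of $s$, the $B_s$-module $E_s$ is finitely generated. Since $s$ is a nonzerodivisor on $N$, the module $E/sE$ embeds in $H^i(K\otimes N/sN)$, which is finitely generated by Step 1. So there is a finitely generated submodule $E_0\subseteq E$ such that $F=E/E_0$ satisfies $F_s=0$ and $F=sF$.

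Clearly $F_\fn=0$ for every maximal ideal $\fn\not\supseteq\fb$. If $\fn\supseteq\fb$, then $F_\fn$ is finitely generated by Step 2 and faithfully flat descent, so $F_\fn=0$ by Nakayama's lemma. Hence $E=E_0$.
\end{prf}

The next result is the numerical criterion for Hartshorne's second question.

\begin{theorem}\label{thmC}
Assume that $R$ is excellent or a homomorphic image of a Cohen--Macaulay ring. Then $\Cof$ is abelian if and only if there is no prime ideal $\fp$ of $S$ with
$$\cd(\fa,S/\fp)=\Ht\big((\fa S+\fp)/\fp\big)\geq2\qquad\text{and}\qquad\dim S/(\fa S+\fp)\geq2.$$
\end{theorem}

\begin{prf}
One direction is Theorem \ref{thmB} (iii). For the other, note that $S$ inherits the hypothesis on $R$; for excellence, see \cite{KS}. Hence $S$ is catenary, and every local domain obtained by localizing a quotient of $S$ is unmixed. See \cite[Theorems 2.1.12 and 2.1.15]{BH} and \cite[Sections 31 and 32]{Ma}.

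Suppose that balanced wild primes exist, and let $\fp$ be maximal among them. Put $B=S/\fp$ and $c=c(\fp)$. We claim that $d(\fp)=2$. Otherwise $B$ has a maximal ideal $\fn$ with $\Ht\fn\geq c+3$. Choose $x\in\fn$ outside the minimal primes of $\fa B$, and let $\fp'\subseteq\fn$ be a minimal prime of $xB$. Every prime containing $\fa B+\fp'$ has height at least $c+1$ in $B$. By catenarity it has height at least $c$ over $\fp'$. Thus $h(\fp')\geq c\geq c(\fp')$, so $\fp'$ is balanced with $c(\fp')=c$. A minimal prime of $\fa B+\fp'$ inside $\fn$ then has height exactly $c+1$ in $B$, and so $d(\fp')\geq2$. Hence $\fp'$ is also wild, which contradicts the maximality of $\fp$.

Lemma \ref{construct} now provides an $\fa$-cofinite module with annihilator $\fp$. This module is not tame, so $\Cof$ is not abelian by Theorem \ref{thmB} (ii).
\end{prf}

The hypothesis on $R$ cannot be dropped from Theorem \ref{thmC}. The following example uses a gluing of the kind introduced by Nagata \cite[Appendix, Example 2]{Na}.

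\begin{example}\label{nagata}
Let $k=\mathbb Q(t_1,t_2,\dots)$, so that $k\cong k(t)$. Semilocalize $k[t,x,y,z]$ at the primes $\fm_1=(x,y,z)$ and $\fm_2=(t,x-1,y,z)$, and let $R'$ be the completion of the result with respect to $(xy,txz)$. In $R'$, put
$$\fa=(xy,txz)=\fq_1\cap\fq_2\cap\fq_3,\qquad\fq_1=(x),\quad\fq_2=(y,z),\quad\fq_3=(t,y).$$
The ring $R'$ is regular of dimension $4$, and $\dim R'/\fa=2$. The set $\V(\fa)$ is connected, because $\fq_1+\fq_2\subseteq\fm_1R'$ and $\fq_2+\fq_3\subseteq\fm_2R'$. Hence $R'$ is a domain. The ideals $\fq_1$ and $\fq_3$ are comaximal, and there is a ring isomorphism
$$\theta:R'/\fq_1=k(t)[y,z]_{(y,z)}\longrightarrow k[x,z]_{(x-1,z)}=R'/\fq_3.$$

Let $R=\{r\in R':\theta(r+\fq_1)=r+\fq_3\}$. Then $R'$ is finite over $R$, so $R$ is a noetherian domain of dimension $4$ by the Eakin--Nagata theorem. The set $\fa$ is an ideal of both rings. It follows that $R$ is $\fa$-adically complete, that $\dim R/\fa=2$, and that $\fa$ kills $R'/R$. Therefore $H^i_\fa(R)=H^i_\fa(R')=0$ for $i>2$. Every prime of $R$ containing $\fa$ contains $\fq_2\cap R$ or $\fq_1\cap R=\fq_3\cap R$, and these have height at least two. So $\cd(\fa,R)=\Ht\fa=2$, and the zero ideal is balanced and wild.

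Nevertheless, $\Cof$ is abelian. Indeed, $H^1_\fa(R)$ surjects onto $H^1_\fa(R')$, which is faithful, as one sees by localizing at $\fq_1$. By Lemma \ref{key}, every minimal prime $\fp$ over the annihilator of a cofinite module is therefore nonzero, and it is balanced. Since $\dim R/\fp\leq3$, it is tame. Now apply Theorem \ref{thmB} (ii).
\end{example}

\section{Correlation between Questions 1.1, 1.2 and 1.3}

In this section we compare the three questions. The following theorem extends \cite[Theorem 4.3]{DFT} to rings that are not complete and to unbounded complexes. The relation between (i) and (iii) is the subject of \cite{Ba3,Ba4,Ba5,TW}.

\begin{theorem}\label{corr}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] The answer to Question \ref{Q1} is affirmative.
\item[(ii)] The answer to Question \ref{Q3} is affirmative.
\item[(iii)] $\Cof$ is abelian, and $H^i_\fa(R)$ is $\fa$-cofinite for all $i$.
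\item[(iv)] $\Cof$ is abelian, and some $\fa$-cofinite module has nilpotent annihilator in $S$.
\end{enumerate}
\end{theorem}

\begin{prf}
By Theorem \ref{thmA}, each of (i) and (ii) says that all primes of $S$ are tame. This implies (iii) by Theorem \ref{thmB} (iii). If (iii) holds, then $M=\bigoplus_iH^i_\fa(R)$ is cofinite with $\Sigma(M)=\Spec S$, which gives (iv). If (iv) holds, then all primes of $S$ are tame by Theorem \ref{thmB} (ii).
\end{prf}

\begin{example}
Let $k$ be a field, $R=k[[x,y,z]]$ and $\fa=(xy,xz)$. Then $\Cof$ is abelian by either part of Corollary \ref{dim3}. The zero ideal has $c(0)=d(0)=2$, so it is wild, and the answers to Questions \ref{Q1} and \ref{Q3} are negative. Here $h(0)=1$, so this wild prime is not balanced. By contrast, for $R=k[[x,y,u,v]]$ and $\fa=(u,v)$ the zero ideal is both balanced and wild, and all three answers are negative.
\end{example}

For prime ideals of power series rings, the three questions coincide, and the cases considered by Hartshorne are the only affirmative ones.

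\begin{corollary}\label{primes}
Let $R=k[[x_1,\dots,x_m]]$ with $k$ an algebraically closed field, and let $\fa$ be a prime ideal. Then each of Questions \ref{Q1}, \ref{Q2} and \ref{Q3} has an affirmative answer if and only if $\fa$ is principal or $\dim R/\fa\leq1$.
\end{corollary}

\begin{prf}
In the two stated cases every prime of $R=S$ is tame. Otherwise $c=\Ht\fa\geq2$ and $r=\dim R/\fa\geq2$. By Theorems \ref{thmC} and \ref{corr}, it suffices to find a balanced wild prime.

Choose $r-2$ elements that form both part of a regular system of parameters of $R$ and part of a system of parameters of $R/\fa$. Let $\fp$ be the ideal they generate. Then $R/\fp$ is regular of dimension $c+2$, and we have $d(\fp)=2$ and $h(\fp)=c$.

By Grothendieck's connectedness theorem \cite[Section 19.2]{BS}, the quotient of a complete local domain of dimension $r$ by $r-2$ nonunits has connected punctured spectrum. This applies to $R/(\fa+\fp)$. The second vanishing theorem \cite[Theorem 2.9]{HL} says that, in a power series ring of dimension $e$ over an algebraically closed field, an ideal whose quotient has dimension at least two and connected punctured spectrum has cohomological dimension at most $e-2$. Applied to $R/\fp$, it gives $c(\fp)\leq c$. So $\fp$ is balanced and wild.
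\end{prf}

\end{document}
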